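\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\age}{age}

\begin{document}
\begin{center}
{\Large\textsc{Cyclicity and width of empty 4-simplices\\ by averaging}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract} We give short, self-contained proofs that every empty
lattice 4-simplex is cyclic and that only finitely many have width greater than
2. Both proofs rest on one mean square identity. They use no classification
result and no computer.

\section{Introduction}
A lattice simplex is empty if its vertices are its only lattice points. Such
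simplices are the pieces into which lattice polytopes can be cut, and in toric
geometry they describe the terminal quotient singularities. White \cite{W}
determined them in dimension 3. In dimension 4, Barile, Bernardi, Borisov and
Kantor \cite{BBBK} stated two theorems: all empty simplices are cyclic, and only
finitely many have width greater than 2. They proved the first by repeated use of
White's theorem in a case analysis modulo a prime. They derived the second from
the families of Mori, Morrison and Morrison \cite{MMM} and the work of Sankaran
\cite{Sa} and Bober \cite{Bob}. Blanco, Haase, Hofmann and Santos \cite{BHHS}
noticed that this derivation misses some families of composite volume, and gave a
complete proof. Iglesias-Vali\~no and Santos then listed the simplices of width
greater than 2 \cite{IS1}, and later all empty 4-simplices \cite{IS2}. These last
three papers depend on the computer-assisted classification of hollow 3-polytopes
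\cite{AWW,AKW}.

Here both theorems are proved directly, by averaging over subgroups of a torus.
For cyclicity, White's theorem and the case analysis are replaced by the
computation of a variance. For the width, the classifications are replaced by the
same computation together with the positivity of one trigonometric polynomial. The
sawtooth function that we average was applied to empty simplices by Morrison and
Stevens \cite{MS}. Taking mean squares of sums of such functions is the method of
Bell and Bober \cite{BB} and Soundararajan \cite{So} for integral factorial
ratios. The passage from infinitely many simplices to one closed subgroup of a
torus is due to Lawrence \cite{L} and Borisov \cite{Bor}. We borrow these ideas,
but assume only basic facts on characters and closed subgroups of tori.

\section{Preliminaries}
Let $T_n=\{x\in(\R/\Z)^n : x_1+\dots+x_n=0\}$, and let $\{t\}\in[0,1)$ denote the
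fractional part of $t$. The {\it age} of $x\in T_n$ is the integer
$\age(x)=\sum_i\{x_i\}$. It is positive for $x\ne0$, and
\begin{equation}\label{sym}
\age(x)+\age(-x)=\#\{i : x_i\neq0\}.
\end{equation}
Let $K$ be a closed subgroup of $T_n$. A {\it relation} of $K$ is a vector
$c\in\Z^n$ such that $c\cdot x=0$ for all $x\in K$. Constant vectors are always
relations. The {\it width} of $K$ is the least value of $\max_i c_i-\min_i c_i$
over the non-constant relations, or $\infty$ if there are none. We write $\E$ for
the mean with respect to the Haar measure of $K$. For finite $K$ this is the
ordinary average.

Let $\Delta\subset\R^4$ be a lattice simplex with vertices $A_1,\dots,A_4$ and
$A_5=0$. Taking barycentric coordinates modulo 1 defines a homomorphism
$\Z^4\to T_5$, whose image is a finite group
$$G\cong\Z^4/(\Z A_1+\dots+\Z A_4).$$
The simplex is called {\it cyclic} if $G$ is cyclic. The lattice points are exactly
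the points whose barycentric coordinates reduce to an element of $G$. This has
three consequences.
\begin{itemize}
\item The subgroup $G\subset T_5$ determines $\Delta$ up to affine lattice
isomorphism. Simplices are always counted up to such isomorphisms.
\item The lattice points of $\Delta$ other than the vertices are the points
$\sum\{x_i\}A_i$ with $x\in G$ of age 1. So $\Delta$ is empty if and only if every
non-zero element of $G$ has age at least 2.
\item The affine function with values $c_i\in\Z$ at the vertices $A_i$ is integral
on $\Z^4$ if and only if $c$ is a relation of $G$. So the lattice width of $\Delta$
is the width of $G$.
\end{itemize}
If the $A_i$, $i\le 4$, are primitive, the cone they span defines the
$\Q$-factorial toric singularity $\mathbb{C}^4/G$, which is terminal exactly when
$\Delta$ is empty \cite{R}.

\begin{example}
For the vertices $e_1,e_2,e_3,(1,1,1,2),0$, the only non-zero element of $G$ is
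$(\frac12,\frac12,\frac12,\frac12,0)$. It has age 2, so the simplex is empty. The
relation $(0,0,0,0,1)$ shows that the width is 1.
\end{example}

\section{Cyclicity}
We begin with the mean square identity. For $t\in\R/\Z$ put
$\psi(t)=\{t\}-\frac12$ if $t\ne0$, and $\psi(0)=0$. This function is odd, so it has
mean zero on every closed subgroup of $\R/\Z$.

\begin{lemma}\label{square}
Let $K$ be a closed subgroup of $T_5$ in which almost every non-zero element has age
at least $2$. Let $N$ be the order of $K$, let $n_i$ be the order of its $i$th
coordinate projection, and put $C_{ij}=\E[\psi(x_i)\psi(x_j)]$. Then, with
$1/\infty=0$,
$$1+\sum_{i=1}^5\frac1{n_i^2}+12\sum_{i<j}C_{ij}=\frac6N.$$
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the number of zero coordinates of $x$, and let
$$f(x)=\sum_i\psi(x_i)=\tfrac12\bigl(\age(x)-\age(-x)\bigr).$$
If $x$ and $-x$ both have age at least 2, then by \eqref{sym} either $\nu=1$ and
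$f=0$, or $\nu=0$ and $f=\pm\frac12$. In both cases $12f^2+3\nu=3$. At $x=0$ the
value is 15. Hence
$$\E[12f^2+3\nu]=3+\frac{12}N.$$
On the other hand, $\E[\nu]=\sum_i1/n_i$ and
$12\,\E[\psi(x_i)^2]=1-3/n_i+2/n_i^2$. The latter follows from
$\sum_{k=1}^{n-1}(\frac kn-\frac12)^2=\frac{(n-1)(n-2)}{12n}$ or, if $n_i=\infty$,
from $\int_0^1\psi^2=\frac1{12}$. Expanding $f^2$ therefore gives
$$\E[12f^2+3\nu]=5+2\sum_i\frac1{n_i^2}+24\sum_{i<j}C_{ij}.$$
Comparing the two expressions proves the lemma.
\end{proof}

\begin{theorem}\label{cyclic}
Every empty lattice $4$-simplex is cyclic. Equivalently, terminal $\Q$-factorial
toric singularities of dimension $4$ are cyclic quotients.
\end{theorem}

\begin{proof}
If $G$ is not cyclic, then, as in \cite{BBBK}, we take a subgroup
$K\cong(\Z/p\Z)^2$ with $p$ prime. By \eqref{sym}, a non-zero element of $K$ has at
most one zero coordinate. So for $i\ne j$ the map $x\mapsto(x_i,x_j)$ from $K$ to
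$(\frac1p\Z/\Z)^2$ is injective, hence bijective. Thus $n_i=p$ and
$C_{ij}=\E[\psi(x_i)]\,\E[\psi(x_j)]=0$. Lemma \ref{square} now reads
$1+5/p^2=6/p^2$, which gives $p=1$, a contradiction.
\end{proof}

\begin{remark}
For finite $K$ the $C_{ij}$ are normalized Dedekind sums, and Lemma \ref{square} is
akin to the formulas that count lattice points by such sums (see \cite{P}). In
dimension 5 a non-zero element may have two zero coordinates, so the coordinates
need not be pairwise independent. This is what happens in the non-cyclic example of
\cite{BBBK}.
\end{remark}

\section{Width}
We turn to the second theorem of \cite{BBBK}, with no restriction on the volume.

\begin{theorem}\label{width}
Only finitely many empty lattice $4$-simplices have width greater than $2$.
\end{theorem}

We need one fact in dimension 3. For finite groups it says that a lattice
tetrahedron has width at most 2 if neither its interior nor the relative interior
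of one chosen facet contains a lattice point.

\begin{lemma}\label{tetra}
Let $Z$ be a closed subgroup of $T_4$ containing no element $y$ of age $1$ with
$y_1,y_2,y_3$ all non-zero. Then $Z$ has width at most $2$.
\end{lemma}

\begin{proof}
Suppose not. Consider the characters $z_j=e^{2\pi{\rm i}y_j}$ of $Z$, whose product
is 1, and put
$$u_1=z_2z_3,\qquad u_2=z_1z_3,\qquad u_3=z_1z_2,\qquad s_j=u_j+u_j^{-1}.$$
A monomial $z^c$ with $\max c_i-\min c_i\in\{1,2\}$ is a non-trivial character, and
so has mean zero. In particular the fifteen characters $1,z_i^{\pm1},u_j^{\pm1}$ are
distinct, since they are the $z^c$ with $c\in\{0,1\}^4$, $c\neq(1,1,1,1)$. Also
$u_1^{\pm1}u_2^{\pm1}u_3^{\pm1}\neq1$ for all choices of signs, since these products
are the $z_i^{\pm2}$. Let
$$P=\prod_{i=1}^4(1-z_i)=2+s_1+s_2+s_3-\sum_{i=1}^4(z_i+z_i^{-1}).$$
Then $\E[P]=\E[Ps_j]=2$. From $1-e^{2\pi{\rm i}t}=-2{\rm i}\,e^{\pi{\rm i}t}\sin\pi t$
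we get
$$P(y)=16\,(-1)^{\age(y)}\prod_{i=1}^4\sin\pi\{y_i\}.$$
If $y_1,y_2,y_3$ are non-zero, the hypothesis for $\pm y$ and \eqref{sym} give
$y_4\ne0$ and $\age(y)=2$, so $P(y)>0$. At all other points of $Z$ we have $P=0$.

We claim that $u_3=u_2^{\pm2}$ or $u_2=u_3^{\pm2}$. Consider
\begin{multline*}
\frac{(1-z_1)(1-z_2)(1-z_3)(1-u_2)(1-u_3)}{z_1z_2z_3}\\
=(z_1^{-1}-1)(z_2^{-1}-1-z_1+z_1z_2)(z_3^{-1}-1-z_1+z_1z_3).
\end{multline*}
Each monomial of the expansion has all its exponents in $\{-1,0,1\}$ or all in
$\{0,1,2\}$. So the mean of this function is its constant term. This is the
constant term of $(z_1^{-1}-1)(1+z_1)^2$, namely 1. The function is therefore
non-zero at some point of $Z$, and there the continuous non-negative function
$P(2-s_2)(2-s_3)$ is positive. Hence
$$0<\E[P(2-s_2)(2-s_3)]=8-4-4+\E[Ps_2s_3].$$
So some $u_2^{\pm1}u_3^{\pm1}$ equals a character with positive coefficient in $P$.
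We have seen that it is neither $1$ nor $u_1^{\pm1}$. Thus it is $u_2^{\pm1}$ or
$u_3^{\pm1}$, and the claim follows because $u_2,u_3\ne1$.

For $j\neq k$ draw an arrow $j\to k$ if $u_k=u_j^{\pm2}$. By the claim and symmetry,
any two of $1,2,3$ are joined by an arrow. At most one arrow leaves each index,
because the $u_k^{\pm1}$ are distinct. So the arrows form a 3-cycle, and
$u_1=u_1^{\pm8}$. The group $U$ generated by $u_1$ thus contains $u_2$ and $u_3$, and
its order divides 7 or 9. Since $z_1^2=u_2u_3/u_1$, every $z_1z_i$ lies in $U$, and
all $z_i^{\pm1}$ lie in $z_1U$. Hence $U\cup z_1U$ contains our fifteen characters,
which forces $|U|=9$ and $z_1\notin U$.

We can therefore find $y\in Z$ with $u_1(y)=e^{2\pi{\rm i}/3}$, and $y'\in Z$ with
$u_1(y')=1$ and $z_1(y')\neq1$. Then all $s_j(y)$ and all $z_i(y')$ equal $-1$. This
gives $P(y)+P(y+y')=2(2-3)<0$, a contradiction.
\end{proof}

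\begin{proof}[Proof of Theorem \ref{width}]
Suppose that $G_1,G_2,\dots\subset T_5$ are distinct groups of empty simplices of
width at least 3.

\medskip\noindent{\it Step 1: a limit group.}
After passing to a subsequence, each $c\in\Z^5$ is a relation of $G_n$ either for all
large $n$ or for only finitely many $n$. The vectors of the first kind form a group
$R$. Let $H\subset T_5$ be the closed subgroup that they define. By duality $R$ is the
full group of relations of $H$, so $H$ has width at least 3. As $R$ is finitely
generated, $H$ contains $G_n$ for all large $n$, and so is infinite. The mean of any
character over $G_n$ tends to its mean over $H$. By uniform approximation the same
holds for continuous functions. Hence every non-empty open subset of $H$ meets some
$G_n$.

Choose $v\in\R^5\setminus\{0\}$ such that the points $tv \bmod \Z^5$, $t\in\R$, are
dense in the identity component of $H$. Then $c\cdot v=0$ for all $c\in R$, and in
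particular $\sum v_i=0$. The coordinate $x_i$ is locally constant on $H$ if $v_i=0$,
and is uniformly distributed in $\R/\Z$ otherwise. Call $x\in H$ {\it regular} if
$x_i\ne0$ whenever $v_i\neq0$. The regular points form an open subset of $H$ of full
measure, not containing 0, on which the age is locally constant. Since the simplices
are empty, it follows that
\begin{equation}\label{regular}
\text{every regular point of $H$ has age at least 2.}
\end{equation}

The points $\pm tv$ are regular for $t$ outside a discrete set, and
$\age(tv)=-\sum\lfloor tv_i\rfloor$. Taking $t$ small, we see from \eqref{regular}
that $v$ has at least two entries of each sign. Permuting the coordinates and
multiplying $v$ by a non-zero scalar, we may write
$$v=(1,a,-b_1,-b_2,-b_3),\qquad 1\ge a>0,\quad b_1\ge b_2\ge b_3\ge0,\quad b_2>0,$$
where $b_1+b_2+b_3=1+a$. Moreover
\begin{equation}\label{sizes}
a\le b_1\le1.
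\end{equation}
Indeed, if $b_1<a$ then $\age(tv)\le3-2$ for $1/a<t<1/b_1$, and if $b_1>1$ then
$\age(-tv)\le2-1$ for $1/b_1<t<1$.

\medskip\noindent{\it Step 2: we have $a\ge\frac12$.}
No $x\in H$ with $x_3,x_4,x_5$ all non-zero has age 1, since $x+tv$ would then be
regular and of age 1 for small $t>0$. So Lemma \ref{tetra} applies to
$$Z=\{(x_3,x_4,x_5,x_2) : x\in H,\ x_1=0\}.$$
It yields $c_2,\dots,c_5\in\{-1,0,1\}$, not all equal, such that the character
$c_2x_2+\dots+c_5x_5$ of $H$ vanishes on the kernel of $x_1$. Such a character is an
integer multiple of $x_1$. So $c=(c_1,\dots,c_5)$ is a relation of $H$ for some
$c_1\in\Z$. As $H$ has width at least 3 and $c\cdot v=0$,
\begin{equation}\label{lift}
2\le|c_1|\le a+b_1+b_2+b_3=1+2a.
\end{equation}

\medskip\noindent{\it Step 3: the mean square on $H$.}
For $i\neq j$ put $w_{ij}=12|C_{ij}|$. If $v_5=0$, averaging along the direction $v$
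shows that $C_{i5}=0$ for $i\le4$. If $v_iv_j\ne0$, the relations $mx_i+nx_j=0$
satisfy $mv_i+nv_j=0$, and so form a cyclic group. We use the expansion
$\psi(t)=-\sum_{k\neq0}e^{2\pi{\rm i}kt}/(2\pi{\rm i}k)$ in $L^2$. It gives $C_{ij}=0$
if this cyclic group is trivial, and
$$C_{ij}=-\frac1{4\pi^2}\sum_{k\ne0}\frac1{k^2mn}=-\frac1{12mn}$$
if it is generated by $(m,n)\neq(0,0)$. So a non-zero $C_{ij}$ has the sign of
$v_iv_j$. Write $\alpha_j=w_{1,j+2}$ and $\beta_j=w_{2,j+2}$ for $j=1,2,3$. By
\eqref{regular}, Lemma \ref{square} applies to $H$ with $N=\infty$, and gives
\begin{equation}\label{S}
S:=\sum_{j=1}^3(\alpha_j+\beta_j)-w_{12}-w_{34}-w_{35}-w_{45}\ \ge\ 1.
\end{equation}

We shall contradict this. Eliminating $x_j$ from a relation between $x_i,x_j$ and one
between $x_j,x_k$ shows that $w_{ik}\ge w_{ij}w_{jk}$. Hence
$$S\le\Phi:=\sum_{j=1}^3(\alpha_j+\beta_j)-\alpha_3\beta_3
-\sum_{j<k}\max(\alpha_j\alpha_k,\beta_j\beta_k).$$
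On $[0,\frac13]^6$ the function $\Phi$ is non-decreasing in each variable, because
each variable occurs in at most three subtracted terms, with slope at most $\frac13$
in each. So we may replace the variables by upper bounds in this range.

Let $i\le2<j$ and $w_{ij}\ne0$. Then $w_{ij}=1/(mn)$ with $m,n>0$, and
$\max(m,n)\ge3$ because $H$ has width at least 3. Let $\rho\ge1$ be the ratio of the
larger of $|v_i|,|v_j|$ to the smaller, so that $\rho=\max(m/n,n/m)$. The only
possible pairs with $mn\le8$ are $\{1,3\},\dots,\{1,8\}$, $\{2,3\}$ and $\{2,4\}$.
Thus either $w_{ij}=\frac13$ and $\rho=3$, or $w_{ij}\le\frac14$. Furthermore
\begin{equation}\label{bounds}
w_{ij}\le\tfrac16\ \text{ if }\rho<3,\qquad
w_{ij}\le\tfrac18\ \text{ if }\tfrac32<\rho<3,\qquad
w_{ij}\le\tfrac19\ \text{ if }\rho<\tfrac32.
\end{equation}
By \eqref{sizes}, the ratios for $\alpha_1$ and $\beta_1$ are $1/b_1$ and $b_1/a$.
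Their product is at most 2. So $\alpha_1,\beta_1\le\frac16$, and one of the two is at
most $\frac19$.

Suppose first that $b_2>\frac13$. Then $1,a,b_2$ lie in $(\frac13,1]$, so
$\alpha_2,\beta_2\le\frac16$. If $\alpha_3=\beta_3=\frac13$, then $b_3=\frac13$,
$a=1$ and $x_1+3x_5=x_2+3x_5=0$ on $H$. This gives the relation $x_1-x_2=0$, which
the width excludes. So one of $\alpha_3,\beta_3$ is at most $\frac14$. Substituting
these bounds, in any of the possible orders, we get
$$S\le\left(\tfrac16+\tfrac19\right)+\left(\tfrac16+\tfrac16\right)
+\left(\tfrac13+\tfrac14\right)-\tfrac1{12}-\tfrac1{36}-\tfrac1{24}-\tfrac1{18}
=\tfrac{71}{72}.$$

Suppose now that $b_2\le\frac13$. Then $b_1\ge a+\frac13\ge\frac56$, so
$\alpha_1\le\frac19$. Also $b_2+b_3\ge a$ by \eqref{sizes}, so $b_2\ge a/2$ and
$b_3\ge a-\frac13>0$. If $a>\frac12$, then $a/3<b_3\le b_2<2a/3$. So
$\beta_2,\beta_3\le\frac18$ by \eqref{bounds}, and
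$$S\le\left(\tfrac19+\tfrac16\right)+2\left(\tfrac13+\tfrac18\right)
-\tfrac1{24}-\tfrac1{27}-\tfrac1{27}-\tfrac19=\tfrac{209}{216}.$$
If $a=\frac12$, equality holds in \eqref{lift}, which forces $c=\pm(2,-1,1,1,1)$. Thus
$x_1=2x_2$ on $H$, and $w_{12}=\frac12$. Since $1\le a/b_2\le2$ we have
$\beta_2\le\frac16$, and the definition of $S$ gives
$$S\le\left(\tfrac19+\tfrac16\right)+\left(\tfrac13+\tfrac16\right)
+\left(\tfrac13+\tfrac13\right)-\tfrac12=\tfrac{17}{18}.$$
In every case $S<1$, contrary to \eqref{S}.
\end{proof}

\begin{remark}
For finite $Z$, Lemma \ref{tetra} can also be extracted from the classification in
\cite{AWW,AKW}. The use of the positivity of $P$ was suggested by the interlacing
criterion of Beukers and Heckman \cite{BH} for the definiteness of a Hermitian form,
which underlies \cite{Bob}. For connected $H$, the value of $C_{ij}$ in Step 3 is
Franel's classical integral, which is also the starting point of \cite{So}.
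\end{remark}

\begin{remark}
Step 1 is a compactness argument, so our proof neither bounds the exceptions nor lists
the infinite families. By \cite{IS1} there are exactly 179 exceptions, one of width 4
and the others of width 3. The list of families asserted in \cite{BBBK} is
incomplete, and the correct list is in \cite{IS2}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AKW} G. Averkov, J. Kr\"umpelmann, S. Weltge, Notions of maximality for
integral lattice-free polyhedra: the case of dimension three, {\it Math. Oper. Res.}
{\bf 42} (2017), 1035--1062.
\bibitem{AWW} G. Averkov, C. Wagner, R. Weismantel, Maximal lattice-free polyhedra:
finiteness and an explicit description in dimension three, {\it Math. Oper. Res.}
{\bf 36} (2011), 721--742.
\bibitem{BBBK} M. Barile, D. Bernardi, A. Borisov, J.-M. Kantor, On empty lattice
simplices in dimension 4, {\it Proc. Amer. Math. Soc.} {\bf 139} (2011), 4247--4253.
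\bibitem{BB} J. P. Bell, J. W. Bober, Bounded step functions and factorial ratio
sequences, {\it Int. J. Number Theory} {\bf 5} (2009), 1419--1431.
\bibitem{BH} F. Beukers, G. Heckman, Monodromy for the hypergeometric function
${}_nF_{n-1}$, {\it Invent. Math.} {\bf 95} (1989), 325--354.
\bibitem{BHHS} M. Blanco, C. Haase, J. Hofmann, F. Santos, The finiteness threshold
width of lattice polytopes, arXiv:1607.00798.
\bibitem{Bob} J. W. Bober, Factorial ratios, hypergeometric series, and a family of
step functions, {\it J. Lond. Math. Soc.} (2) {\bf 79} (2009), 422--444.
\bibitem{Bor} A. Borisov, On classification of toric singularities, {\it J. Math. Sci.
(New York)} {\bf 94} (1999), 1111--1113.
\bibitem{IS1} \'O. Iglesias-Vali\~no, F. Santos, Classification of empty lattice
4-simplices of width larger than two, {\it Trans. Amer. Math. Soc.} {\bf 371} (2019),
6605--6625.
\bibitem{IS2} \'O. Iglesias-Vali\~no, F. Santos, The complete classification of empty
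lattice 4-simplices, {\it Rev. Mat. Iberoam.} {\bf 37} (2021), 2399--2432.
\bibitem{L} J. Lawrence, Finite unions of closed subgroups of the $n$-dimensional
torus, Report NISTIR 88-3777, 1988.
\bibitem{MMM} S. Mori, D. R. Morrison, I. Morrison, On four-dimensional terminal
quotient singularities, {\it Math. Comp.} {\bf 51} (1988), 769--786.
\bibitem{MS} D. R. Morrison, G. Stevens, Terminal quotient singularities in dimensions
three and four, {\it Proc. Amer. Math. Soc.} {\bf 90} (1984), 15--20.
\bibitem{P} J. E. Pommersheim, Toric varieties, lattice points and Dedekind sums,
{\it Math. Ann.} {\bf 295} (1993), 1--24.
\bibitem{R} M. Reid, Young person's guide to canonical singularities, {\it Proc.
Sympos. Pure Math.} {\bf 46}, Part 1 (1987), 345--414.
\bibitem{Sa} G. K. Sankaran, Stable quintuples and terminal quotient singularities,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 107} (1990), 91--101.
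\bibitem{So} K. Soundararajan, Integral factorial ratios, arXiv:1901.05133.
\bibitem{W} G. K. White, Lattice tetrahedra, {\it Canad. J. Math.} {\bf 16} (1964),
389--396.
\end{thebibliography}
\end{document}
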